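\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3.5cm,top=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Aharonov-Bohm eigenvalues near the boundary]{A short proof of the sharp boundary asymptotics for Aharonov-Bohm eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abatangelo, Felli, Noris and Nys on the Dirichlet eigenvalues of a half-flux Aharonov-Bohm operator whose pole tends to the boundary of a planar domain. We write the limit profile in closed form and glue it to the limit eigenfunction; the eigenvalue variation then follows from one application of Green's formula. No monotonicity formula, auxiliary minimization problem or blow-up argument is needed. The proof also shows that the expansion is uniform in the direction of approach, and that its coefficient is a multiple of the difference of the squares of two consecutive Legendre polynomials.
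\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Dirichlet spectrum of the magnetic operator $(i\nabla+A_a)^2$ on a bounded planar domain $\Omega$, where
\[
A_a(x)=\frac{(-(x_2-a_2),\,x_1-a_1)}{2|x-a|^2}
\]
is the Aharonov-Bohm potential with pole $a=(a_1,a_2)\in\Omega$ and circulation $1/2$. When $a$ tends to $\partial\Omega$, the $N$-th eigenvalue $\lambda_N^a$ converges to the $N$-th eigenvalue $\lambda_N$ of the Dirichlet Laplacian, see \cite{BNNT,Lena,NNT}. We are interested in the speed of this convergence.

Suppose that $\lambda_N$ is simple and that its eigenfunction vanishes to order $j$ at $0\in\partial\Omega$. Noris, Nys and Terracini \cite{NNT} obtained one-sided bounds for $\lambda_N-\lambda_N^a$ in terms of $j$. The sharp result is due to Abatangelo, Felli, Noris and Nys \cite{AFNN}: along each ray, $|a|^{-2j}(\lambda_N-\lambda_N^a)$ has a finite limit. This limit is continuous in the direction, positive on the tangents to the nodal lines, and negative on their bisectors. Their proof develops the method used for interior poles in \cite{AF1,AF2}. It combines a crack problem for the limit profile, an Almgren monotonicity formula, two min-max estimates, a local inversion argument and a blow-up analysis.

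A way to avoid the monotonicity formula was later found by Felli, Noris, Ognibene and Siclari \cite{FNOS}, for poles colliding at an interior point. It has been adapted to a pole approaching a Neumann boundary in \cite{FRS}, and put in abstract form in \cite{BORS}. In that approach a corrector is defined, for each position of the pole, by a minimization problem on a cracked domain. The eigenvalue variation is expanded in terms of the minimum, whose asymptotics must then be found by a separate analysis.

Here we prove the theorem of \cite{AFNN} by a direct computation. The starting point is that the limit profile is an elementary function: it is the imaginary part of a square root times a polynomial. It yields an explicit approximate eigenfunction, whose error is estimated pointwise. A single identity for the profile gives both the coefficient of the expansion and its sign. We obtain in this way a closed formula for the coefficient, which we have not found in the literature.

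The general tools are not ours. The removal of a half-integer potential by a two-valued gauge is used in \cite{HHOO,AFNN,FNOS}. Gluing an inner profile to an outer solution is the first step of the method of compound asymptotic expansions \cite{MNP}; Gadyl'shin \cite{Gad} used matched expansions for a small change of boundary condition. The fact that a Rayleigh quotient is accurate up to the square of the residual is the Temple-Kato principle \cite{Kato}. Square roots times polynomials are classical in crack problems \cite{Mus}. The closest explicit computations are those of \cite{AFHL,AFL}, where elliptic coordinates are used for a small Dirichlet or Neumann segment; for the normal direction, our coefficient is, up to sign, the constant of \cite[Theorem 1.3]{AFL}.

\section{Statement of the main results}\label{sec:results}

We identify $\R^2$ with $\C$ and write $z=x_1+ix_2=re^{it}$. Let $\R^2_+=\{\Im z>0\}$, $D_r=\{|z|<r\}$ and $D_r^+=D_r\cap\R^2_+$. As in \cite{AFNN}, $\Omega$ is a bounded, simply connected domain of class $C^{2,\gamma}$, $0<\gamma<1$, and $q$ is a weight such that
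\begin{equation}\label{eq:hyp}
\Omega\cap D_{\bar R}=D_{\bar R}^+\ \text{ for some }\bar R>0,\qquad q\in C^1(\overline\Omega),\qquad q>0\text{ in }\Omega.
\end{equation}

For $a\in\Omega$, let $H^{1,a}_0$ be the completion of $C_c^\infty(\Omega\setminus\{a\},\C)$ for the scalar product
\[
(u,v)_a=\int_\Omega(i\nabla+A_a)u\cdot\overline{(i\nabla+A_a)v}\,dx,
\]
with norm $\|\cdot\|_a$. The Laptev-Weidl inequality \cite{LW} states that $\|u/|z-a|\|_{L^2}\le2\|u\|_a$. Hence
\begin{equation}\label{eq:norms}
\|u\|_a\ \text{ is equivalent to }\ \|\nabla u\|_{L^2}+\big\|u/|z-a|\big\|_{L^2},\quad\text{with absolute constants.}
\end{equation}
We denote by $0<\lambda_1^a\le\lambda_2^a\le\cdots$ the eigenvalues of
\[
(i\nabla+A_a)^2u=\lambda\,q\,u,\qquad u\in H^{1,a}_0,
\]
and by $\varphi_k^a$ corresponding eigenfunctions, orthonormal in $L^2(\Omega,q\,dx)$. The eigenvalues of $-\Delta u=\lambda qu$ in $H^1_0(\Omega)$ are denoted by $\lambda_k$.

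We fix $N$ such that $\lambda_N$ is simple, and an associated eigenfunction $\varphi_N\in C^2(\overline\Omega)$ with $\int_\Omega q|\varphi_N|^2\,dx=1$. Its order of vanishing at $0$ is the integer $j\ge1$ for which
\begin{equation}\label{eq:order}
\varphi_N(z)=\beta\psi_j(z)+o(|z|^j)\quad\text{as }z\to0,\qquad \psi_j(z):=\Im z^j,
\end{equation}
with some $\beta\ne0$; the existence of $j$ and $\beta$ is classical \cite{HW}. The nodal lines of $\varphi_N$ ending at $0$ are tangent to the rays $t=k\pi/j$, $1\le k\le j-1$. Finally, the Legendre polynomials $P_n$ are defined by
\begin{equation}\label{eq:gen}
(1-2\tau s+s^2)^{-1/2}=\sum_{n\ge0}P_n(\tau)s^n,\qquad \tau\in[-1,1],\ |s|<1.
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{eq:hyp}, let $\lambda_N$ be simple, and let $j,\beta$ be as in \eqref{eq:order}. For $p=e^{i\vartheta}$ with $0<\vartheta<\pi$, set
\begin{equation}\label{eq:cp}
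\mathfrak c_p=\frac{\pi j}{2}\Big(P_j(\cos\vartheta)^2-P_{j-1}(\cos\vartheta)^2\Big).
\end{equation}
Then, uniformly with respect to $p$,
\begin{equation}\label{eq:main}
\frac{\lambda_N-\lambda_N^a}{|a|^{2j}}\to|\beta|^2\,\mathfrak c_p\qquad\text{as }a=|a|p\to0.
\end{equation}
Moreover:
\begin{enumerate}[\rm (i)]
\item $\mathfrak c_p$ is continuous in $p$ and tends to $0$ as $p\to\pm1$;
\item $\mathfrak c_p>0$ if $\vartheta=\frac{k\pi}{j}$ with $k=1,\dots,j-1$;
\item $\mathfrak c_p<0$ if $\vartheta=\frac{(2k+1)\pi}{2j}$ with $k=0,\dots,j-1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{AFNN}. That paper uses the right half-plane; after a rotation, its direction $(\cos\alpha,\sin\alpha)$ becomes $\vartheta=\alpha+\pi/2$ and its $\psi_j$ becomes $(-1)^{j+1}\psi_j$. Formula \eqref{eq:cp} and the uniformity are additional. Since $\mathfrak c_p$ is a polynomial of degree $2j$ in $\cos\vartheta$, (i)--(iii) also show that it vanishes in exactly $2j-2$ directions, the lower bound found in \cite{AFNN}.

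\subsection{Variational characterization and convergence of eigenfunctions}
The two companion results \cite[Theorems 2.2 and 2.3]{AFNN} play no role in our proof of Theorem \ref{t:main}, but they follow quickly from it. They involve the explicit functions $\Phi_p$ and $w_p$ of \eqref{eq:profile} and the phase $\sigma_a$ of \eqref{eq:sigma}.

Let $\Gamma_a$ denote the closed segment from $0$ to $a$. Let $\mathcal H_p$ be the completion, in the Dirichlet norm, of the real functions in $H^1(\R^2_+\setminus\Gamma_p)$ that vanish on $\R$ and near infinity. We write $u^+$ and $u^-$ for the traces on $\Gamma_p$ from the sides $t>\vartheta$ and $t<\vartheta$, and $\nu=-ip$ for the unit normal pointing from the first side to the second.

\begin{theorem}\label{t:var}
On $\mathcal K_p=\{u\in\mathcal H_p:u^++u^-+2\psi_j=0\text{ on }\Gamma_p\}$, the functional
\[
J_p(u)=\frac12\int_{\R^2_+\setminus\Gamma_p}|\nabla u|^2\,dx+\int_{\Gamma_p}(u^+-u^-)\,\partial_\nu\psi_j\,ds
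\]
has $w_p$ as its only minimizer, and $\mathfrak c_p=-2J_p(w_p)$.
\end{theorem}

\begin{theorem}\label{t:blow}
In the setting of Theorem \ref{t:main}, fix $p$ and choose the phase of $\varphi_N^a$ so that $\int_\Omega q\,\varphi_N^a\,\overline{\sigma_a\varphi_N}\,dx\ge0$. Then, as $a=|a|p\to0$,
\[
|a|^{-j}\varphi_N^a(|a|z)\to\beta\,\sigma_p(z)\Phi_p(z)
\]
in the norm $\|\nabla u\|_{L^2(D_R^+)}+\|u/|z-p|\|_{L^2(D_R^+)}$ for every $R>1$, and in $C^2_{\rm loc}(\overline{\R^2_+}\setminus\{p\})$.
\end{theorem}

\subsection{Organization of the paper and main ideas}
In \S\ref{sec:profile} we write down the profile and prove the identity \eqref{eq:key}, from which (ii) and (iii) are read off in \S\ref{sec:sign}. In \S\ref{sec:quasi} we insert the profile into $\varphi_N$ at scale $|a|$. The resulting function solves the magnetic eigenvalue equation up to a residual $o(|a|^j)$. Its Rayleigh quotient therefore equals $\lambda_N^a$ up to $o(|a|^{2j})$, and this gives \eqref{eq:main} in \S\ref{sec:end}. Theorems \ref{t:var} and \ref{t:blow} are deduced in \S\ref{sec:compl}. The appendix proves two standard facts: a Hardy inequality and the convergence $\lambda_k^a\to\lambda_k$. No result of \cite{AFNN} is used.

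\subsection{Notation}
\begin{itemize}
\item $\partial^+D_r=\partial D_r\cap\R^2_+$ is the upper half-circle of radius $r$.
\item We write $\eps=|a|$, $p=a/\eps=e^{i\vartheta}$, $\tau=\cos\vartheta$ and $P_n=P_n(\tau)$.
\item We write $\lambda=\lambda_N$ and $\varphi=\varphi_N$. Multiplying $\varphi$ by a constant of modulus one, we assume that $\varphi$ and $\beta$ are real.
\item Constants $C$ do not depend on $a$ or $p$. The symbols $O$ and $o$, when they refer to $\eps\to0$, are uniform in $p$.
\end{itemize}

\section{Limit profile}\label{sec:profile}

Using principal square roots, let
\[
S(z)=z\sqrt{1-p/z}\,\sqrt{1-\bar p/z},\qquad z\in\C\setminus(\Gamma_p\cup\Gamma_{\bar p}).
\]
This is a holomorphic square root of $z^2-2\tau z+1$. It is real on $\R\setminus\{0\}$ and changes sign across $\Gamma_p$. By \eqref{eq:gen},
\begin{equation}\label{eq:invS}
\frac1{S(z)}=\sum_{n\ge0}P_nz^{-n-1}\qquad\text{for }|z|>1.
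\end{equation}
We take for $Q$ the polynomial part of $z^j/S$ and define
\begin{equation}\label{eq:profile}
Q(z)=\sum_{n=0}^{j-1}P_nz^{j-1-n},\qquad F=SQ,\qquad \Phi_p=\Im F,\qquad w_p=\Phi_p-\psi_j.
\end{equation}
The function $\Phi_p$ is harmonic in $\R^2_+\setminus\Gamma_p$ and vanishes on $\R$. It \emph{changes sign across $\Gamma_p$} in the following sense: near each point of $\Gamma_p\setminus\{p\}$, the origin included, it equals a harmonic function on one side of $\Gamma_p$ and the opposite function on the other. At the tip,
\begin{equation}\label{eq:tip}
\Phi_p=O(|z-p|^{1/2}),\qquad\nabla\Phi_p=O(|z-p|^{-1/2})\qquad\text{as }z\to p.
\end{equation}

\begin{lemma}\label{l:profile}
We have
\begin{align}
&|\Phi_p|\le C\ \text{ in }D_3^+,\qquad |w_p|+|z|\,|\nabla w_p|\le C/|z|\ \text{ in }\R^2_+\setminus D_3,\label{eq:decay}\\
&zF'-jF=j\,\frac{P_jz-P_{j-1}}{S},\label{eq:key}\\
&\int_{\partial^+D_3}(\psi_j\,\partial_rw_p-w_p\,\partial_r\psi_j)\,ds=-\mathfrak c_p.\label{eq:flux}
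\end{align}
\end{lemma}

\begin{proof}
Since $|S|\le|z|+1$, we have $|F|\le C$ in $D_3$. For $|z|>1$, \eqref{eq:invS} gives
\begin{equation}\label{eq:laurent}
F-z^j=-S\sum_{n\ge j}P_nz^{j-1-n}=-P_j+\sum_{k\ge1}b_kz^{-k},
\end{equation}
and $|b_k|\le C2^k$ by Cauchy's estimate on $|z|=2$. Taking imaginary parts proves \eqref{eq:decay}.

The function $S\,(zF'-jF)=z(z-\tau)Q+S^2(zQ'-jQ)$ is a polynomial, whose value at $0$ is $-jQ(0)=-jP_{j-1}$. At infinity, $S\sim z$ and $zF'-jF\to jP_j$ by \eqref{eq:laurent}. Hence this polynomial is $j(P_jz-P_{j-1})$, which is \eqref{eq:key}.

Finally, $r\partial_r\psi_j=j\psi_j$, and by \eqref{eq:key} and \eqref{eq:invS}
\[
r\partial_rw_p-jw_p=\Im(zF'-jF)=-j\sum_{n\ge1}(P_jP_n-P_{j-1}P_{n-1})\,r^{-n}\sin nt\qquad(r>1).
\]
Multiplying by $\psi_j=r^j\sin jt$ and integrating over $t\in(0,\pi)$ leaves only the term $n=j$, which gives \eqref{eq:flux}.
\end{proof}

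\section{Properties of $\mathfrak c_p$}\label{sec:sign}

\begin{proof}[Proof of Theorem \ref{t:main} (i)--(iii)]
Statement (i) follows from \eqref{eq:cp}, because $P_n(\pm1)^2=1$.

For the signs, we integrate \eqref{eq:key} along the ray $z=rp$, $r>1$. The function $r^{-j}F(rp)$ goes from $0$ to $p^j$, and its derivative is $r^{-j-1}(zF'-jF)$. Therefore
\begin{equation}\label{eq:ray}
e^{ij\vartheta}=(P_j-P_{j-1})\,I_++(P_j+P_{j-1})\,I_-,
\end{equation}
where
\[
I_\pm=\frac j2\int_1^\infty h_\pm(rp)\,\frac{dr}{r^{j+1}},\qquad h_\pm(z)=\frac{z\pm1}{S(z)}.
\]
On this ray $\zeta=\frac12(z+1/z)$ has positive imaginary part, and
\[
h_\pm^2=\frac{\zeta\pm1}{\zeta-\tau}=1+\frac{\tau\pm1}{\zeta-\tau},\qquad\text{so that}\qquad\Im h_+^2<0<\Im h_-^2.
\]
Since $h_\pm$ are continuous and tend to $1$ at infinity, $h_+$ stays in the open fourth quadrant and $h_-$ in the open first quadrant. The same is then true of $I_+$ and $I_-$.

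The real coefficients $P_j\mp P_{j-1}$ in \eqref{eq:ray} are not both zero, and their product is $2\mathfrak c_p/(\pi j)$. In case (ii), $e^{ij\vartheta}$ is real; since $\Im I_+<0<\Im I_-$, the coefficients are nonzero and have the same sign. In case (iii), $e^{ij\vartheta}$ is purely imaginary; since $\Re I_\pm>0$, they are nonzero and have opposite signs.
\end{proof}

\section{An approximate eigenfunction}\label{sec:quasi}

Let $\eps<\bar R/5$. Since $\Omega$ is simply connected and $0\notin\Omega$, there is a continuous branch of $\arg z$ on $\Omega$ with values in $(0,\pi)$ on $D_{\bar R}^+$. With $\operatorname{Arg}$ the principal argument, let
\begin{equation}\label{eq:sigma}
\sigma_a(z)=\exp\tfrac i2\big(\arg z+\operatorname{Arg}(1-a/z)\big),\qquad z\in\Omega\setminus\Gamma_a.
\end{equation}
The same formula defines $\sigma_p$ on $\R^2_+\setminus\Gamma_p$. The sum in brackets is a branch of $\arg(z-a)$, so its gradient is $2A_a$, and it jumps by $2\pi$ across $\Gamma_a$. Thus $\sigma_a$ changes sign across $\Gamma_a$, and away from $\Gamma_a$
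\begin{equation}\label{eq:gauge}
(i\nabla+A_a)(\sigma_av)=i\sigma_a\nabla v,\qquad(i\nabla+A_a)^2(\sigma_av)=-\sigma_a\Delta v.
\end{equation}

Fix a real $\chi\in C_c^\infty(D_3)$ equal to $1$ on $D_2$, and let $\eta(z)=\chi(3z/\bar R)$. Then $\eta\in C_c^\infty(D_{\bar R})$, and $\eta=1$ near $\overline{D_{3\eps}}$. On $\Omega\setminus\Gamma_a$ we define
\[
g(z)=\beta\eps^j\eta(z)\,w_p(z/\eps),\qquad v=\varphi+g-\chi(z/\eps)\,(\varphi-\beta\psi_j),\qquad f=-\Delta v-\lambda qv.
\]
Outside $D_{\bar R}^+$ we have $g=0$, $v=\varphi$ and $f=0$. The approximate eigenfunction is $U=\sigma_av$.

\begin{proposition}\label{p:quasi}
The function $f$ is bounded, $U\in H^{1,a}_0$, and
\begin{equation}\label{eq:weak}
(U,u)_a-\lambda\int_\Omega q\,U\bar u\,dx=\int_\Omega\sigma_af\,\bar u\,dx\qquad\text{for all }u\in H^{1,a}_0.
\end{equation}
Moreover, as $\eps\to0$, $v-\varphi\to0$ uniformly and
\begin{equation}\label{eq:two}
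\int_\Omega|z|^2f^2\,dx=o(\eps^{2j}),\qquad\int_\Omega fv\,dx=-\beta^2\mathfrak c_p\,\eps^{2j}+o(\eps^{2j}).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: pointwise bounds.} Let $\rho_\eps(z)=\eps^{-j}(\varphi-\beta\psi_j)(\eps z)$. By \eqref{eq:order}, on each half-disk $D_R^+$ we have, uniformly, $\rho_\eps\to0$ and $\Delta\rho_\eps=-\lambda\eps^{2-j}(q\varphi)(\eps z)=O(\eps^2)$. Also $\rho_\eps=0$ on the diameter. Odd reflection and the interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} give
\begin{equation}\label{eq:rho}
\rho_\eps\to0\quad\text{in }C^1(\overline{D_R^+}),\quad\text{for every }R>0.
\end{equation}
Wherever $\eta(\eps z)=1$, the definition of $v$ reads
\begin{equation}\label{eq:inner}
\eps^{-j}v(\eps z)=\beta\Phi_p(z)+(1-\chi(z))\rho_\eps(z).
\end{equation}
In $D_3^+\setminus\Gamma_p$, the first term is bounded and harmonic, and the second tends to $0$ together with its Laplacian. Hence
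\begin{equation}\label{eq:in}
v=O(\eps^j),\qquad f=o(\eps^{j-2})\qquad\text{uniformly in }D_{3\eps}^+.
\end{equation}
In the half-annulus $G=D_{\bar R}^+\setminus\overline{D_{3\eps}}$ we have $v=\varphi+g$ and $f=-\Delta g-\lambda qg$. As $w_p$ is harmonic, every term of $\Delta g$ contains a derivative of $\eta$, which vanishes for $|z|<2\bar R/3$. So \eqref{eq:decay} gives
\begin{equation}\label{eq:out}
|g|+|f|\le C\eps^{j+1}/|z|\qquad\text{in }G.
\end{equation}
By \eqref{eq:in} and \eqref{eq:out}, $f$ is bounded, $\|v-\varphi\|_{L^\infty}=O(\eps^j)$, and the first estimate in \eqref{eq:two} holds.

\smallskip
\textbf{Step 2: the equation.} In $D_{2\eps}^+$ we have $v=\beta\eps^j\Phi_p(z/\eps)$. Both $v$ and $\sigma_a$ change sign across $\Gamma_a$, so their product $U$ belongs to $C^2(\overline\Omega\setminus\{a\})$. It vanishes on $\partial\Omega$ and, by \eqref{eq:gauge}, it solves $(i\nabla+A_a)^2U-\lambda qU=\sigma_af$ in $\Omega\setminus\{a\}$. By \eqref{eq:tip}, $U=O(|z-a|^{1/2})$ and $\nabla U=O(|z-a|^{-1/2})$ near $a$. Cutting $U$ off near $a$ and using \eqref{eq:norms}, we see that $U\in H^{1,a}_0$. Integration by parts gives \eqref{eq:weak} for $u\in C_c^\infty(\Omega\setminus\{a\},\C)$, and such functions are dense.

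\smallskip
\textbf{Step 3: Green's formula.} By \eqref{eq:in} and \eqref{eq:out},
\[
\int_{D_{3\eps}^+}fv\,dx=o(\eps^{2j}),\qquad\int_Gfg\,dx=O(\eps^{2j+2}|\log\eps|).
\]
It remains to compute $\int_Gf\varphi\,dx$. Both $\varphi$ and $g$ vanish on the flat part of $\partial G$, and $g$ vanishes near the outer arc. Using $\Delta\varphi=-\lambda q\varphi$ and rescaling, we get
\begin{align*}
\int_Gf\varphi\,dx&=\int_G(g\Delta\varphi-\varphi\Delta g)\,dx=\int_{\partial^+D_{3\eps}}(\varphi\,\partial_rg-g\,\partial_r\varphi)\,ds\\
&=\beta\eps^{2j}\int_{\partial^+D_3}\big((\beta\psi_j+\rho_\eps)\,\partial_rw_p-w_p\,\partial_r(\beta\psi_j+\rho_\eps)\big)\,ds.
\end{align*}
By \eqref{eq:flux}, \eqref{eq:decay} and \eqref{eq:rho}, this equals $-\beta^2\mathfrak c_p\,\eps^{2j}+o(\eps^{2j})$.
\end{proof}

\section{Sharp asymptotics for the eigenvalue variation}\label{sec:end}

\begin{proof}[Proof of \eqref{eq:main}]
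The functions $\varphi_k^a/\sqrt{\lambda_k^a}$ form an orthonormal basis of $H^{1,a}_0$. Write $U=\sum_kd_k\varphi_k^a$. By Lemma \ref{l:hardy}, the right-hand side of \eqref{eq:weak} is at most $\||z|f\|_{L^2}\|u\|_a$ in modulus. For $u=\varphi_k^a$, the left-hand side equals $(\lambda_k^a-\lambda)d_k$. Bessel's inequality and \eqref{eq:two} therefore give
\[
\sum_k\frac{(\lambda_k^a-\lambda)^2}{\lambda_k^a}\,|d_k|^2\le\int_\Omega|z|^2f^2\,dx=o(\eps^{2j}).
\]
Since $\lambda$ is simple, Lemma \ref{l:stab} provides $\delta>0$ such that, for small $\eps$ and all $k\ne N$, we have $\lambda_k^a\ge\delta$ and $|1-\lambda/\lambda_k^a|\ge\delta$. Hence
\begin{equation}\label{eq:tail}
\|U-d_N\varphi_N^a\|_a^2=\sum_{k\ne N}\lambda_k^a|d_k|^2=o(\eps^{2j}),\qquad\sum_{k\ne N}|d_k|^2=o(\eps^{2j}).
\end{equation}
As $\sum_k|d_k|^2=\int_\Omega qv^2\,dx\to1$, it follows that $|d_N|\to1$. Choosing $u=U$ in \eqref{eq:weak} and using \eqref{eq:tail}, we find
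\[
\int_\Omega fv\,dx=\sum_k(\lambda_k^a-\lambda)|d_k|^2=(\lambda_N^a-\lambda)|d_N|^2+o(\eps^{2j}).
\]
Comparison with \eqref{eq:two} yields \eqref{eq:main}. The proof of Theorem \ref{t:main} is complete.
\end{proof}

\section{Variational characterization and convergence of eigenfunctions}\label{sec:compl}

\begin{proof}[Proof of Theorem \ref{t:var}]
By \eqref{eq:tip} and \eqref{eq:decay}, $w_p\in\mathcal H_p$. On $\Gamma_p$ we have $\Phi_p^-=-\Phi_p^+$ and $\partial_\nu\Phi_p^-=-\partial_\nu\Phi_p^+$; in particular $w_p\in\mathcal K_p$. For every $u\in\mathcal H_p$, Green's formula gives
\begin{equation}\label{eq:EL}
\int_{\R^2_+\setminus\Gamma_p}\nabla w_p\cdot\nabla u\,dx+\int_{\Gamma_p}(u^+-u^-)\,\partial_\nu\psi_j\,ds=\int_{\Gamma_p}(u^++u^-)\,\partial_\nu\Phi_p^+\,ds.
\end{equation}
Indeed, if $u$ is bounded with bounded support, the tip $p$ contributes nothing by \eqref{eq:tip}. The general case follows by density, since $\partial_\nu\Phi_p^+\in L^{3/2}(\Gamma_p)$ and the traces are continuous from $\mathcal H_p$ to $L^3(\Gamma_p)$.

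If $w_p+u\in\mathcal K_p$, then $u^++u^-=0$, and \eqref{eq:EL} gives $J_p(w_p+u)=J_p(w_p)+\frac12\int|\nabla u|^2\,dx$. So $w_p$ is the only minimizer. Taking $u=w_p$ in \eqref{eq:EL}, and then applying Green's formula to $\psi_j$ and $\Phi_p$ in $D_3^+\setminus\Gamma_p$, we obtain
\[
2J_p(w_p)=2\int_{\Gamma_p}(\Phi_p^+\partial_\nu\psi_j-\psi_j\,\partial_\nu\Phi_p^+)\,ds=\int_{\partial^+D_3}(\psi_j\,\partial_r\Phi_p-\Phi_p\,\partial_r\psi_j)\,ds.
\]
The last integral is $-\mathfrak c_p$ by \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blow}]
We have $d_N=\int_\Omega q\,\sigma_a\varphi\,\overline{\varphi_N^a}\,dx+o(1)$ and $|d_N|\to1$, so the choice of phase implies $d_N\to1$. By \eqref{eq:tail}, \eqref{eq:norms} and scaling, $\eps^{-j}(U-d_N\varphi_N^a)(\eps z)\to0$ in the first norm of the statement. By \eqref{eq:inner} and \eqref{eq:rho}, $\eps^{-j}U(\eps z)\to\beta\sigma_p\Phi_p$ in the same norm. This proves the first convergence.

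The difference $e_\eps(z)=\eps^{-j}\varphi_N^a(\eps z)-\beta\sigma_p\Phi_p$ thus tends to $0$ in $L^2(D_R^+)$ for every $R$. For small $\eps$ it vanishes on the diameter of $D_R^+$ and solves
\[
(i\nabla+A_p)^2e_\eps=\eps^2\lambda_N^a\,q(\eps z)\,(e_\eps+\beta\sigma_p\Phi_p)\qquad\text{in }D_R^+\setminus\{p\}.
\]
Since $q\in C^1$, local elliptic estimates give $e_\eps\to0$ in $C^2_{\rm loc}(\overline{\R^2_+}\setminus\{p\})$.
\end{proof}

\appendix
\section{Hardy inequality and spectral stability}

\begin{lemma}\label{l:hardy}
For all $a\in\Omega$ and $u\in H^{1,a}_0$, we have $\int_{D_{\bar R}^+}|u|^2|z|^{-2}\,dx\le\|u\|_a^2$.
\end{lemma}

\begin{proof}
By density, let $u\in C_c^\infty(\Omega\setminus\{a\},\C)$. For $r<\bar R$, the Lipschitz function $|u|$ vanishes at both ends of $\partial^+D_r$, so $\int_0^\pi|u|^2\,dt\le\int_0^\pi(\partial_t|u|)^2\,dt$ there. Integrate against $dr/r$ and use the diamagnetic inequality $|\nabla|u||\le|(i\nabla+A_a)u|$.
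\end{proof}

The next fact is known \cite{BNNT,Lena,NNT}; we include a proof for completeness.

\begin{lemma}\label{l:stab}
For every $k\ge1$, $\lambda_k^a\to\lambda_k$ as $a\to0$.
\end{lemma}

\begin{proof}
Let $E$ be a $k$-dimensional subspace of $C_c^\infty(\Omega,\C)$. For small $\eps$ its elements vanish near $\Gamma_a$, and by \eqref{eq:gauge} multiplication by $\sigma_a$ maps $E$ into $H^{1,a}_0$ and preserves Rayleigh quotients. The min-max principle gives $\limsup_{a\to0}\lambda_k^a\le\lambda_k$.

Conversely, let $\xi$ equal $0$ for $|z|\le\eps$, equal $1$ for $|z|\ge\sqrt\eps$, and be affine in $\log|z|$ in between, so that $|z||\nabla\xi|\le2/|\log\eps|$. For $u\in H^{1,a}_0$, the function $\tilde u=\xi\,\overline{\sigma_a}\,u$ lies in $H^1_0(\Omega,\C)$. By \eqref{eq:gauge} and Lemma \ref{l:hardy},
\[
\|\nabla\tilde u\|_{L^2}\le\Big(1+\frac2{|\log\eps|}\Big)\|u\|_a,\qquad\int_\Omega q|\tilde u|^2\,dx\ge\int_\Omega q|u|^2\,dx-C\eps\|u\|_a^2.
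\]
We apply this on the span of $\varphi_1^a,\dots,\varphi_k^a$, where $\|u\|_a^2\le\lambda_k^a\int_\Omega q|u|^2\,dx$. Since $\lambda_k^a$ stays bounded, $u\mapsto\tilde u$ is injective there for small $\eps$, and the min-max principle gives $\lambda_k\le(1+o(1))\lambda_k^a$.
\end{proof}

\end{document}
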